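\documentclass{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand\lexp[2]{{}^{#1}#2}
\newcommand\inv{^{-1}}
\newcommand\dv{\preccurlyeq}
\newcommand\un{\backslash}
\newcommand\lZ{\ell_{\mathbb Z}}
\newcommand\ba{{\mathbf a}}\newcommand\bb{{\mathbf b}}
\newcommand\bc{{\mathbf c}}\newcommand\bd{{\mathbf d}}
\newcommand\be{{\mathbf e}}\newcommand\bg{{\mathbf g}}
\newcommand\bh{{\mathbf h}}\newcommand\bi{{\mathbf i}}
\newcommand\bj{{\mathbf j}}\newcommand\bm{{\mathbf m}}
\newcommand\bp{{\mathbf p}}\newcommand\bq{{\mathbf q}}
\newcommand\br{{\mathbf r}}\newcommand\bs{{\mathbf s}}
\newcommand\bt{{\mathbf t}}\newcommand\bu{{\mathbf u}}
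\newcommand\bv{{\mathbf v}}\newcommand\bw{{\mathbf w}}
\newcommand\bx{{\mathbf x}}\newcommand\by{{\mathbf y}}
\newcommand\bz{{\mathbf z}}
\newcommand\bI{{\mathbf I}}\newcommand\bJ{{\mathbf J}}
\newcommand\bK{{\mathbf K}}\newcommand\bL{{\mathbf L}}
\newcommand\bS{{\mathbf S}}\newcommand\bW{{\mathbf W}}
\newcommand\CZ{{\mathcal Z}}
\newcommand\bpi{\boldsymbol\pi}
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\Stab{Stab}

\begin{document}
\title{Distinguished elements in parabolic double cosets of Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in an Artin group of spherical type every double coset of two
standard parabolic subgroups has a distinguished element. This element has
minimal Garside length, it exhibits the intersection of the two subgroups,
and it is computed in quadratic time. The retraction to parabolic subgroups
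gives a support to the double cosets of any Artin group, and leads to
canonical representatives computable in polynomial time in type FC. In
spherical type we also give a formula for the least parabolic subgroup
containing a finite set, which can be evaluated in time polynomial in both
the input length and the number of reflections.
\end{abstract}
\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite and with Coxeter matrix
$(m_{s,t})$. Its Artin group $B$ is generated by a copy $\bS$ of $S$, with
one relation
$$\underbrace{\bs\bt\bs\cdots}_{m_{s,t}}=
\underbrace{\bt\bs\bt\cdots}_{m_{s,t}}$$
for each pair $s\ne t$ such that $m_{s,t}$ is finite. Our notation is that of
Digne, Godelle and Michel \cite{DGM}. Thus $B^+$ is the monoid generated by
$\bS$, whose elements we call atoms, $\pr:B\to W$ is the projection, and
$\lZ:B\to\mathbb Z$ maps each atom to $1$. The set $\bW$ of simple elements
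consists of the lifts $\bw\in B^+$ of the elements $w\in W$ along reduced
expressions. A subset $I\subseteq S$ has a copy $\bI\subseteq\bS$, which
generates the standard parabolic subgroup $B_I$; the conjugates of these
subgroups are the parabolic subgroups. The support $\supp(\bb)$ is the least
$I$ such that $\bb\in B_I$. We write $\lexp\bg\bb=\bg\bb\bg\inv$ and
$\bb^\bg=\bg\inv\bb\bg$. The type is spherical if $W$ is finite. It is FC if
$W_I$ is finite whenever all the $m_{s,t}$ with $s,t\in I$ are finite.

A double coset of $W_I$ and $W_J$ in $W$ has a unique shortest element $d$
\cite{Bbk}, and by a result of Kilmoyer and Solomon \cite{Sol} the group
$W_I\cap\lexp dW_J$ is generated by $I\cap\lexp dJ$. Less is known in $B$.
In \cite[Proposition~1.3]{DGM} the left and right retractions single out an
element of $B_I\bb B_J$ under the hypothesis
$W_I\cap\lexp{\pr(\bb)}W_J=\{1\}$, and an example of type $A_2$ shows that
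they do not do so in general. Kalka, Teicher and Tsaban \cite{KTT} decide
membership in parabolic double cosets of braid groups, and of several other
spherical types, by a reduction to simultaneous conjugacy; they give no
polynomial bound. The intersection of two parabolic subgroups is now known to
be parabolic, by \cite{CGGW} in spherical type and by the preprint \cite{OAI}
in general.

Our first result is a counterpart of the theorem for Coxeter groups, with no
hypothesis on the double coset. For $\ba,\bb\in B^+$, let $\ba(\ba\un\bb)$
be their right-lcm.

\begin{definition}\label{distinguished}
Assume that $W$ is finite. Write $\bd\in B$ as $\bu\inv\bv$, where
$\bu,\bv\in B^+$ have trivial left-gcd. We call $\bd$ distinguished for
$(I,J)$ if no atom of $\bI$ right-divides $\bu$, no atom of $\bJ$
right-divides $\bv$, and for every atom $\bs$
$$\bu\un\bs\in B_I^+\text{ and }\bv\un\bs\in B_J^+\quad\Longrightarrow\quad
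\bs^\bu\in\bI\text{ and }\bs^\bv\in\bJ.$$
\end{definition}

\begin{proposition}\label{intro1}
Assume that $W$ is finite, and let $I,J\subseteq S$.
\begin{enumerate}
\item Each double coset $B_I\bb B_J$ has exactly one distinguished element
$\bd$.
\item It satisfies
$$B_I\cap\lexp\bd B_J=\langle\bI\cap\lexp\bd\bJ\rangle.\leqno(*)$$
\item It has minimal length with respect to $\bW^{\pm1}$ in the double coset,
and its support is contained in that of every element of the double coset.
\item From a word of length $\ell$ for $\bb$ one computes, in time
$O(\ell^2)$, words of length $O(\ell)$ for elements $\bi\in B_I$ and
$\bj\in B_J$ such that $\bd=\bi\bb\bj$.
\item The series which counts the double cosets according to their minimal
length with respect to $\bW^{\pm1}$ is a rational function.
\end{enumerate}
\end{proposition}

The group $B$ is fixed in all estimates unless we say otherwise. The bound on
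the length in (4) has the best possible order, as $\bb=\bs^\ell$, $I=\{s\}$,
$J=\emptyset$ shows. The element $\bd$ is defined by divisibility, and we do
not claim that it is the element of \cite{DGM} when the latter is defined.

The next result holds in every Artin group. For $M\subseteq S$, let $M^\perp$
be the set of elements of $S\setminus M$ which commute with all of $M$.

\begin{proposition}\label{intro2}
Let $D=B_I\bb B_J$, and let $\bd\in D$ have a support $M$ of least possible
cardinality.
\begin{enumerate}
\item For $L\subseteq S$, the set $D\cap B_L$ is equal to
$B_{I\cap L}\bd B_{J\cap L}$ if $M\subseteq L$, and is empty otherwise.
\item We have $B_I\cap\lexp\bd B_J=
(B_{I\cap M}\cap\lexp\bd B_{J\cap M})\times B_{I\cap J\cap M^\perp}$.
\end{enumerate}
\end{proposition}

It allows us to go beyond spherical type.

\begin{proposition}(Corollary~\ref{FC})\label{intro3}
Assume that $B$ has type FC, and let $I,J\subseteq S$. From a word of length
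$\ell$ for $\bb$ one computes, in polynomial time, words of length $O(\ell)$
for elements $\bi\in B_I$ and $\bj\in B_J$ such that $\bd=\bi\bb\bj$ depends
only on $B_I\bb B_J$ and satisfies $(*)$. In particular the double coset
problem is solved, and intersections of parabolic subgroups are computed, in
polynomial time.
\end{proposition}

The main lemma behind Proposition~\ref{intro1} also applies to minimal
parabolic subgroups. In \cite[Proposition~1.5]{DGM} such a subgroup is read
from a shortest element of a conjugacy class, which is found by exhaustive
search. In spherical type it is unique \cite{CGGW}. Gonz\'alez-Meneses and
Marin \cite{GM} find it by iterating the swap $\bu\inv\bv\mapsto\bv\bu\inv$
until an element recurs; we know of no earlier polynomial bound on the number
of swaps needed. (For braids on a fixed number of strands, a related
reducibility problem is solved in polynomial time in \cite{Cal}.) We show
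that this number is bounded independently of the element.

\begin{proposition}\label{intro4}
Assume that $W$ is finite, with $N$ reflections, and let $F\subseteq B$ be
finite. Let $\bg$ be the left-gcd in $B$ of all products of at most $N$
elements of $F$, the empty product included. Let
$K=\bigcup_{\bx\in F}\supp(\bx^\bg)$. Then $\lexp\bg B_K$ is the least
parabolic subgroup containing $F$. It is computed in time polynomial in $N$
and in the total length of words for the elements of $F$.
\end{proposition}

For $F=\{\bb\}$ we get $\bg=1\wedge\bb\wedge\cdots\wedge\bb^N$, and $\bb^\bg$
is the result of $N$ swaps.

Two natural questions are not settled here. We do not prove
Proposition~\ref{intro3} for all Artin groups; we only reduce it to those
without infinite labels. Also, unlike the bound in Proposition~\ref{intro4},
our constants in Proposition~\ref{intro1}(4) grow exponentially with $|I|$.

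We proceed as follows. Section~\ref{s:ribbons} describes how lcm's turn a
simple element into a ribbon. In Section~\ref{s:closure} we prove
Proposition~\ref{intro4} and apply it to conjugacy. Section~\ref{s:double}
proves Proposition~\ref{intro1}. In Section~\ref{s:support} we use the
retraction to prove Proposition~\ref{intro2}, and Section~\ref{s:FC} treats
type FC. The preprint \cite{OAI} is used only for
Proposition~\ref{intro2}(2), and through it in Section~\ref{s:FC}.

\section{Divisibility and ribbons}\label{s:ribbons}

Until the end of Section~\ref{s:double}, except in
Corollary~\ref{conjugacy}, the group $W$ is finite and has $N\ge1$
reflections. We write $\ba\dv\bb$ if $\ba\inv\bb\in B^+$, and say that $\ba$
is below $\bb$, or is a prefix of $\bb$. The lifts of the longest elements of
$W$ and $W_I$ are $\Delta$ and $\Delta_I$. By a coset we mean a set
$X=\bg B_I$, and we put $\Stab X=\lexp\bg B_I$. The following facts are
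classical, see \cite{BrS,DDGKM}.
\begin{itemize}
\item The poset $(B,\dv)$ is a lattice, with operations $\wedge$ and $\vee$.
Left multiplications and right multiplication by $\Delta$ are automorphisms
of it. We have $\bW=\{\bw\mid1\dv\bw\dv\Delta\}$, and $\Delta^2$ is central.
\item For positive elements, $(\ba\bc)\un\bb=\bc\un(\ba\un\bb)$ and
$\bc\un(\ba\bb)=(\bc\un\ba)\bigl((\ba\un\bc)\un\bb\bigr)$. If
$\bb\dv\Delta^r$ with $r\ge1$, then $\ba\un\bb\dv\Delta^r$ and
$(\bb\wedge\Delta)\inv\bb\dv\Delta^{r-1}$.
\item A coset is a sublattice, and it is convex: it contains every element
lying between two of its elements. We have $B_I\cap B^+=B_I^+$, and an element
of $B_I^+$ which is below $\Delta^r$ is below $\Delta_I^r$.
\item Normal forms, gcd's and lcm's are computed in time quadratic in the
length of the input and polynomial in $N$.
\end{itemize}
If $\bg$ is above some element of a coset $X$, there is therefore a greatest
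element of $X$ below $\bg$. For $X=B_I$ and $\bg\in B^+$ it is denoted by
$H_I(\bg)$, and $\bg$ is $I$-reduced if $H_I(\bg)=1$.

An $I$-ribbon is an $I$-reduced $\br\in B^+$ such that $\bI^\br\subseteq\bS$;
see \cite{Par} and \cite[Section~5]{DGM}. We write $I^\br$ for the
corresponding subset of $S$. For such an $\br$ we have
\begin{equation}\label{ribbon}
\bc\vee\br=\bc\br=\br\bc^\br\quad(\bc\in B_I^+),\qquad
H_I(\br\bh)^\br=H_{I^\br}(\bh)\quad(\bh\in B^+).
\end{equation}
The first formula holds for an atom $\bc$ by comparing lengths, then in
general by induction, and it implies the second. Hence an $I$-ribbon $\br$
times an $I^\br$-ribbon is an $I$-ribbon. The element
$\theta_I=\Delta_I\inv\Delta$ is an $I$-ribbon, and its positive prefixes are
the $I$-reduced simple elements.

\begin{lemma}\label{growth}
Let $\be$ be simple and $I$-reduced, and let $\bc\in B_I^+$. Then
$\bc\un\be$ is simple and $I$-reduced. Either $\lZ(\bc\un\be)>\lZ(\be)$, or
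$\bc\un\be=\be$ and $\bs^\be\in\bS$ for every $s\in\supp(\bc)$.
\end{lemma}
\begin{proof}
By induction we may assume that $\bc$ is an atom $\bs$. We have
$\bs\vee\be\dv\bs\vee\theta_I=\bs\theta_I$, so $\bs\vee\be$ is simple and
$\bs\un\be\dv\theta_I$. As $\bs$ is not a prefix of $\be$, we have
$\lZ(\bs\un\be)\ge\lZ(\be)$. If equality holds, then $\bs\vee\be=\be\bt$ for
an atom $\bt$. Thus $s$ is a left descent of $et$ and not of $e$. The exchange
lemma gives $se=et$, and so $\bs\be=\be\bt$.
\end{proof}

\begin{definition}
An element of $B_I^+$ is full (for $I$) if its support is $I$. It is thick if
it is a product of $N$ full elements.
\end{definition}

\begin{lemma}\label{thick}
Let $\bc\in B_I^+$ be thick.
\begin{enumerate}
\item If $\be$ is simple and $I$-reduced, then $\bc\un\be$ is an $I$-ribbon.
\item Let $\bw=\br\bw'$ be $I$-reduced, where $\br$ is an $I$-ribbon and
$1\dv\bw'\dv\Delta^r$ with $r\ge1$. Then $\bc\un\bw=\br_1\bw_1$, where $\br_1$
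is an $I$-ribbon and $1\dv\bw_1\dv\Delta^{r-1}$.
\item Let $\bc'\in B_I^+$ be thick as well, and let $\bc\dv\ba$ and
$\bc'\dv\ba'$. If $\ba\wedge\ba'$ is $I$-reduced, then it is an $I$-ribbon.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) we may assume $\be\ne1$. By Lemma~\ref{growth}, each full factor of
$\bc$ increases the length until a ribbon is reached, and a ribbon is left
unchanged. Simple elements have length at most $N$, so a ribbon is reached.

For (2), write $\bw'=\be\bw''$ with $\be=\bw'\wedge\Delta$. By \eqref{ribbon},
$\be$ is $I^\br$-reduced and
$$\bc\un\bw=\br\,(\bc^\br\un\be)\,\bigl((\be\un\bc^\br)\un\bw''\bigr).$$
The second factor is an $I^\br$-ribbon by (1), and the third is below
$\Delta^{r-1}$.

We prove (3) by induction on the length of $\bw=\ba\wedge\ba'$, the case
$\bw=1$ being clear. Let $\bs\dv\bw$ be an atom; then $s\notin I$. By (1),
$\br=\bc\un\bs$ and $\br'=\bc'\un\bs$ are simple $I$-ribbons. By
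\eqref{ribbon} the element $\br\inv\theta_I$ is $I^\br$-reduced, so that
$\br\bc^\br\wedge\theta_I=\br$. Now $\bs$ is below both $\theta_I$ and
$\bc\vee\bs=\br\bc^\br$, whence $\bs\dv\br$. It follows that
$\br'\dv\bc'\un\br=\br$, and by symmetry $\br'=\br$. Thus $\br\bc^\br\dv\ba$
and $\br\bc'^{\,\br}\dv\ba'$, with $\br\ne1$. The induction hypothesis,
applied to $I^\br$, $\br\inv\ba$ and $\br\inv\ba'$, shows that $\br\inv\bw$ is
an $I^\br$-ribbon.
\end{proof}

Item (3) will play the role that the bounded geodesic image theorem of Masur
and Minsky \cite{MM} has for surfaces. We need three more elementary lemmas.

\begin{lemma}\label{step}
If $\bw\in B^+$ is $I$-reduced, then $H_I(\bw\Delta)\dv\Delta_I$.
\end{lemma}
\begin{proof}
Let $\bh=H_I(\bw\Delta)$ and $\bh'=\Delta_I\un\bh\in B_I^+$. Then
$\bh\vee\Delta=\Delta_I(\bh'\vee\theta_I)=\Delta_I\bh'\theta_I$ is below
$\bw\Delta$. So $\Delta_I\bh'\Delta_I\inv\dv\bw$, which forces $\bh'=1$.
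\end{proof}

\begin{lemma}\label{half}
If the Coxeter graph of $I\ne\emptyset$ is connected and
$1\dv\bc\dv\Delta_I$, then $\bc$ or $\bc\inv\Delta_I$ is full.
\end{lemma}
\begin{proof}
Let $w_I$ be the longest element of $W_I$. Some positive root of $W_I$
involves all the simple roots of $W_I$. It is a left inversion of $c$ or of
$cw_I$, so one of these elements has support $I$. Finally
$c\inv w_I=w_I(cw_I)\inv w_I$.
\end{proof}

The proof of the next lemma uses an observation valid in any Artin monoid.
\begin{equation}\label{once}
\parbox{0.85\textwidth}{If $t\notin\supp(\bw)$, then in every positive word
for $\bt\bw$ the letter $\bt$ occurs once, and the letters before it commute
with it.}
\end{equation}
Indeed, in a word with this property the only relations involving $\bt$ which
apply are commutations. So every relation preserves the property.

\begin{lemma}\label{outside}
Let $\bu\in B_L^+$, and let $\be$ be simple and $L$-reduced. If
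$\bu\un\be\in B_I^+$, then $B_{\supp(\be)}$ stabilises $\bu B_I$.
\end{lemma}
\begin{proof}
This is clear for $\bu=1$. Otherwise write $\bu=\bt\bu_1$ with $\bt$ an atom,
and let $\be_1=\bt\un\be$. By Lemma~\ref{growth} and induction,
$B_{\supp(\be_1)}$ stabilises $\bu_1B_I$. Since $\be\dv\bt\be_1$, we have
$\supp(\be)\subseteq\{t\}\cup\supp(\be_1)$. If $t\in\supp(\be_1)$, then
$\bu B_I=\bu_1B_I$ and we are done. If not, apply \eqref{once} to a word for
$\bt\be_1$ which begins with a word for $\be$. As $\bt$ is not a prefix of
$\be$, the letters of $\be$ differ from $\bt$ and commute with it. They
stabilise $\bu_1B_I$, and so also $\bt\bu_1B_I$.
\end{proof}

\section{Minimal parabolic subgroups}\label{s:closure}

We shall use that a parabolic subgroup contained in another one is a parabolic
subgroup of the latter \cite{BP}. In particular, proper inclusions lower the
rank.

\begin{proof}[Proof of Proposition~\ref{intro4}]
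Put $F_1=F\cup\{1\}$, $\bg_0=1$ and
$\bg_{k+1}=\bigwedge_{\bx\in F_1}\bx\bg_k$. Then $\bg=\bg_N$. Every parabolic
subgroup containing $F$ contains one, say $Q$, which is minimal with this
property. We show that $Q^\bg$ is standard. By minimality $Q^\bg$ is then the
subgroup $B_K$ of the statement, so $Q$ is unique.

Write $Q=\lexp\bp B_L$ with $\bp\dv1$, which is possible since $\Delta^2$ is
central. Among all such pairs $(\bp,L)$ choose one with $\lZ(\bp)$ maximal.
Then $\bp\inv$ is $L$-reduced and has no non-trivial $L$-ribbon as a prefix.

The coset $X=\bp B_L$ is stable under $F$. Hence the elements $\bh_0=\bp$ and
$\bh_{k+1}=\bigwedge_{\bx\in F_1}\bx\bh_k$ lie in $X$, and by induction
$\bh_k$ is the greatest element of $X$ below $\bg_k$. So
$\bw_k=\bh_k\inv\bg_k$ is $L$-reduced. Let $\be_k=\bw_k\wedge\Delta$.

Fix $k$, and for $\bx\in F_1$ let $\bc_\bx=\bh_{k+1}\inv\bx\bh_k\in B_L^+$.
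From $\bg_{k+1}\dv\bx\bg_k$ we get $\be_{k+1}\dv\bc_\bx\bw_k$. Since
$\bc_\bx\un\be_{k+1}$ is simple, this gives
\begin{equation}\label{heads}
\bc_\bx\un\be_{k+1}\dv\be_k\qquad(\bx\in F_1).
\end{equation}
We have $\bh_k\inv\bx\bh_k=\bc_1\inv\bc_\bx$, so the minimality of $Q$ implies
that the supports of the $\bc_\bx$ cover $L$. By Lemma~\ref{growth}, either
$\lZ(\be_{k+1})<\lZ(\be_k)$, or $\be_{k+1}$ is an $L$-ribbon.

In the second case \eqref{ribbon} and \eqref{heads} show that this ribbon is
below $\be_k$, then below $\be_{k-1}$, and finally below $\be_0\dv\bp\inv$.
It is therefore trivial. So the length of $\be_k$ decreases strictly until it
is $0$, and then remains $0$. As $\lZ(\be_0)\le N$, we get $\be_N=1$. Thus
$\bg\in X$ and $Q^\bg=B_L$.

If the elements of $F$ are given by words of length at most $r$, then
$\Delta^{-kr}\dv\bg_k\dv1$. So $\bg$ is obtained from $N|F|$ gcd's of elements
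with $O(Nr)$ simple factors. The support of an element $\by$ is the union of
the supports of the positive elements $(1\wedge\by)\inv$ and
$(1\wedge\by)\inv\by$.
\end{proof}

This removes the exhaustive search from the algorithm of
\cite[Proposition~1.7]{DGM} when the two parabolic subgroups have spherical
type.

\begin{corollary}\label{conjugacy}
Let $B$ be any Artin group, and assume that $W_I$ and $W_J$ are finite. The
conjugacy in $B$ of $\bi\in B_I$ and $\bj\in B_J$ reduces in quadratic time to
a bounded number of instances of conjugacy in some $B_K$ with $K\subseteq I$.
\end{corollary}
\begin{proof}
By Proposition~\ref{intro4} we may assume that $\bi$ lies in $B_K$ and in no
proper parabolic subgroup of it, and likewise for $\bj$ and some $B_{K'}$. By
\cite[Proposition~5.10]{DGM}, some $B_K$-conjugate of $\bi$ is a shortest
element of the conjugacy class of $\bi$ in $B$. Its support must be $K$, and
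the same holds for $\bj$ and $K'$. Now \cite[Corollary~5.9]{DGM} says that
$\bi$ and $\bj$ are conjugate in $B$ if and only if $\bi$ is conjugate in
$B_K$ to the image of $\bj$ under one of the bijections $K'\to K$ induced by a
ribbon of $W$. The list of these bijections depends only on $W$, $K$ and $K'$.
\end{proof}

\section{Double cosets in spherical type}\label{s:double}

\subsection*{Terminal elements}
Let $X$ be a coset of $B_I$ and $Y$ a coset of $B_J$. The double coset
$X\inv Y$ determines the pair $(X,Y)$ up to a left translation. Let
$Q=\Stab X\cap\Stab Y$. Let $\CZ$ be the set of elements which are below some
element of $X$ and below some element of $Y$. It is stable under $Q$, under
$\vee$, and under taking prefixes.

\begin{definition}
For $\bm\in\CZ$, let $K(\bm)$ be the set of $s\in S$ such that
$\bm\bs\in\CZ$. We call $\bm$ terminal for $(X,Y)$ if $\lexp\bm\bs\in Q$ for
all $s\in K(\bm)$.
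\end{definition}

\begin{lemma}\label{terminal}
Assume that $\bm$ is terminal and let $K=K(\bm)$. Then the elements of $\CZ$
above $\bm$ form the set $\bm B_K^+$, the terminal elements form the set
$\bm B_K$, and $Q=\lexp\bm B_K$.
\end{lemma}
\begin{proof}
For $\bq\in Q$, the element $\bq\bm$ is terminal and $K(\bq\bm)=K$. Since
$\lexp\bm B_K\subseteq Q$, this applies to every element of $\bm B_K$. The
first assertion follows by induction on the length.

If $\bm'$ is terminal, then $\bm\vee\bm'$ lies in both $\bm B_K$ and
$\bm'B_{K(\bm')}$. So $K(\bm')=K(\bm\vee\bm')=K$ and $\bm'\in\bm B_K$. Taking
$\bm'=\bq\bm$ gives the last assertion.
\end{proof}

\subsection*{A linear bound}
We now show that terminal elements exist, and that they are reached quickly.
Large powers of $\Delta_I$ are already used to study intersections in
\cite{CGGW}; our aim is to bound the exponent. Put
$$t_n(r)=(r+2)(N+N^2+\cdots+N^n),\qquad t_0(r)=0.$$

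\begin{proposition}\label{one side}
Let $1\dv\bb\dv\Delta^r$ and $\by\in\bb B_J^+$. Then $H_I(\by\Delta_J^k)$ is
terminal for $(B_I,\bb B_J)$ whenever $k\ge t_{|I|}(r)$.
\end{proposition}
\begin{proof}
Let $Y=\bb B_J$, and put
$$\by_k=\by\Delta_J^k,\qquad\bx_k=H_I(\by_k),\qquad
\bc_k=\bx_k\inv\bx_{k+1}\in B_I^+.$$
By Lemma~\ref{step}, $\bc_k$ is simple.

The set $K(\bx_k)$ corresponds to the atoms below $\bc_k$. Indeed, suppose
that $\bx_k\bs\in\CZ$. By convexity $s\in I$ and $\bx_k\bs\vee\by_k\in Y$. The
latter element lies between $\by_k$ and $\by_k\Delta$, so it is below
$\by_{k+1}$, and $\bs\dv\bc_k$. The converse is clear.

By Lemma~\ref{terminal} it is enough to find one terminal $\bx_k$ with
$k\le t_{|I|}(r)$. We use induction on $|I|$, the case $I=\emptyset$ being
trivial. If the graph of $I$ is not connected, then $\bx_k$ is the product of
the commuting elements attached to the components, and it is terminal when
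they all are. If $B_I\subseteq\Stab Y$, then $\bx_0$ is terminal. So we assume
that $I$ is connected and that $B_I\not\subseteq\Stab Y$.

This assumption has the following consequence.
\begin{equation}\label{notfull}
\parbox{0.85\textwidth}{If $\br$ is an $I$-ribbon with $\bx_k\br\in Y$ and
$\bx_k\br\dv\by_k$, then $\bx_k\inv\bx_{k'}$ is not full for any $k'>k$.}
\end{equation}
Indeed, let $\bc=\bx_k\inv\bx_{k'}$. The element
$\bx_k\br\bc^\br=\bx_k\br\vee\bx_{k'}$ lies between $\bx_k\br$ and $\by_{k'}$.
So it lies in $Y$, and $\bc^\br\in B_J$. If $\bc$ were full we would get
$I^\br\subseteq J$, hence
$B_I=\lexp{\bx_k\br}B_{I^\br}\subseteq\Stab Y$.

\emph{Step 1: at most $rN$ of the $\bc_k$ are full.}
Let $\bb_k=\bx_k\un\bb$. Then $\bb_k\dv\Delta^r$, and
$\bb_{k'}=(\bx_k\inv\bx_{k'})\un\bb_k$ for $k'\ge k$. The element
$\bx_k\bb_k=\bx_k\vee\bb$ lies between $\bb$ and $\by_k$. So it lies in $Y$,
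and $\bb_k$ is $I$-reduced.

Suppose that $\bc_k$ is the $(rN+1)$-th full term. Cut
$\bc_0,\ldots,\bc_{k-1}$ into $r$ consecutive blocks, each containing $N$ full
terms. Applying Lemma~\ref{thick}(2) to these blocks in turn, we find that
$\bb_k$ is an $I$-ribbon. (If $r=0$, then $\bb_k=1$.) This contradicts
\eqref{notfull} with $k'=k+1$.

\emph{Step 2: for $k=(r+1)N$ and $k'>k$, the element $\bx_k\inv\bx_{k'}$ is
not thick.}
By Step 1 and Lemma~\ref{half}, at least $N$ of the elements
$\bc_i\inv\Delta_I$ with $i<k$ are full. The element
$$\bc'=\bx_k\inv\bx_0\Delta_I^k=(\bc_0\cdots\bc_{k-1})\inv\Delta_I^k$$
is the product, in reverse order, of conjugates of the $\bc_i\inv\Delta_I$ by
powers of $\Delta_I$. So it is thick. Moreover
$\bc'\dv\bx_k\inv\by\Delta^k$ and
$\bx_k\inv\bx_{k'}\dv\bx_k\inv\by_{k'}$. Since
$\Delta_J^{k'}\wedge\Delta^k=\Delta_J^k$, we have
$$\bx_k\inv\by_{k'}\wedge\bx_k\inv\by\Delta^k=\bx_k\inv\by_k,$$
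and this element is $I$-reduced. If $\bx_k\inv\bx_{k'}$ were thick,
Lemma~\ref{thick}(3) would show that $\bx_k\inv\by_k$ is an $I$-ribbon. This
contradicts \eqref{notfull}.

\emph{Step 3: the induction.}
Let $t=t_{|I|-1}(r)$. Suppose that $\bc_k,\ldots,\bc_{k+t}$ all lie in
$B_{I'}$ for some $I'\subsetneq I$. We claim that $\bx_{k+t}$ is terminal.
Let $\by'=\bx_k\inv\by_k$, which lies in $\bb_kB_J^+$. For $0\le i\le t+1$ the
element $\bx_k\inv\bx_{k+i}=H_I(\by'\Delta_J^i)$ lies in $B_{I'}$, so it is
equal to $H_{I'}(\by'\Delta_J^i)$. By induction $\bx_k\inv\bx_{k+t}$ is
terminal for $(B_{I'},\bb_kB_J)$. This means that
$\lexp{\bx_{k+t}}\bs\in\Stab Y$ for every atom $\bs\dv\bc_{k+t}$, which is our
claim.

Starting from the index $(r+1)N$, cut the sequence $(\bc_k)$ into consecutive
blocks with full product, each as short as possible. By Step 2 there are at
most $N-1$ such blocks. They are followed by an infinite tail whose supports
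do not cover $I$. Deleting the last term of each block leaves at most $N$
intervals, each contained in some $B_{I'}$ with $I'\subsetneq I$. Apply the
claim at the start of the first interval which has more than $t$ terms. It
gives a terminal $\bx_k$ with
$$k\le(r+1)N+(N-1)(t+1)+t\le(r+2)N+Nt=t_{|I|}(r).\qedhere$$
\end{proof}

\begin{proposition}\label{two sides}
Let $\Delta^{-r}\dv\bb\dv\Delta^r$, and let $k=4r+t_{|I|}(3r)$. Then
$\Delta_I^k\wedge\bb\Delta_J^k$ is terminal for $(B_I,\bb B_J)$.
\end{proposition}
\begin{proof}
Let $\bb'=\bb\Delta^{2r}$, so that $1\dv\bb'\dv\Delta^{3r}$. The pairs
$(B_I,\bb B_J)$ and $(B_I,\bb'B_J)$ have the same group $Q$. The set $\CZ$ of
the first pair is contained in that of the second.
Proposition~\ref{one side} gives an element $\bp$, terminal for the second
pair, with $1\dv\bp\dv\Delta^{k-r}$. By Lemma~\ref{terminal} there is a subset
$K$ such that $Q=\lexp\bp B_K$ and every element of $\CZ$ is below an element
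of $\bp B_K^+$.

Let $\bm$ be the greatest element of $\CZ$ below $\bp$. It exists because
$\CZ$ is stable under $\vee$ and contains $1\wedge\bb$. For $\bq\in Q$, the
greatest element of $\CZ$ below $\bq\bp$ is $\bq\bm$. For $\bc\in B_K^+$ put
$\varphi(\bc)=\bm\inv(\lexp\bp\bc)\bm$. Then $\bm\varphi(\bc)$ is the greatest
element of $\CZ$ below $\bp\bc$, so $\varphi(\bc)$ is positive. As $\varphi$
preserves $\lZ$, it maps atoms to atoms.

If $\bm\bt\in\CZ$ for an atom $\bt$, then $\bm\bt\dv\bp\bc$ for some
$\bc\in B_K^+$. Hence $\bt\dv\varphi(\bc)$. So $\bt\in\varphi(\bK)$ and
$\lexp\bm\bt\in Q$. Thus $\bm$ is terminal for the first pair.

Finally, $\bm$ is below $\Delta^k$ and below $\bb\Delta^k$, while convexity
gives $\bm\vee1\in B_I$ and $\bm\vee\bb\in\bb B_J$. Therefore
$\bm\dv\Delta_I^k\wedge\bb\Delta_J^k$. The right-hand side lies in $\CZ$, so
it is terminal by Lemma~\ref{terminal}.
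\end{proof}

\subsection*{Distinguished elements}
The positive elements of a coset of $B_I$ have a least element $\bu$. It is
the only one among them which no atom of $\bI$ right-divides. Let $\bs$ be an
atom. By convexity, $\bs$ is below an element of $\bu B_I$ if and only if
$\bu\un\bs\in B_I^+$. Also, $\bs$ stabilises $\bu B_I$ if and only if
$\bs^\bu\in\bI$, because $\bs\bu\in\bu B_I$ implies $\bu\dv\bs\bu$.

Thus the conditions of Definition~\ref{distinguished} say that $\bu$ and $\bv$
are the least positive elements of $\bu B_I$ and $\bv B_J$, and that $1$ is
terminal for this pair of cosets. These conditions imply $\bu\wedge\bv=1$.
Indeed, an atom $\bs$ below $\bu$ and $\bv$ would stabilise $\bu B_I$, and
$\bs\inv\bu$ would be a shorter positive element of this coset.

\begin{proof}[Proof of Proposition~\ref{intro1}]
(1) Choose $(X,Y)$ with $X\inv Y=B_I\bb B_J$. By the above, the distinguished
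elements of the double coset are the elements $\bu\inv\bv$, where $\bu$ and
$\bv$ are the least positive elements of $\bm\inv X$ and $\bm\inv Y$ for some
terminal $\bm$. Such an $\bm$ exists by Proposition~\ref{two sides}. By
Lemma~\ref{terminal} it is unique up to left multiplication by $Q$, which does
not change $\bm\inv X$ or $\bm\inv Y$.

(2) By Lemma~\ref{terminal}, $\lexp\bu B_I\cap\lexp\bv B_J=B_K$ for a subset
$K$ with $\bK^\bu\subseteq\bI$ and $\bK^\bv\subseteq\bJ$. So
$B_I\cap\lexp\bd B_J$ is generated by $\bK^\bu\subseteq\bI\cap\lexp\bd\bJ$.

(3) For $\ba\in B^+$, let $\sup(\ba)$ be the least $r$ with
$\ba\dv\Delta^r$. If $\bu_0,\bv_0\in B^+$ and $\bu_0\wedge\bv_0=1$, then the
length of $\bu_0\inv\bv_0$ with respect to $\bW^{\pm1}$ is
$\sup(\bu_0)+\sup(\bv_0)$ \cite{Cha}. Write $\bb=\bu_0\inv\bv_0$ in this way,
and take $X=\bu_0B_I$ and $Y=\bv_0B_J$. Then $1\in\CZ$, so by
Lemma~\ref{terminal} there is a terminal $\bm\in B^+$. By convexity
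$\bm\vee\bu_0\in X$. Hence $\bu\dv\bm\un\bu_0$ and $\sup(\bu)\le\sup(\bu_0)$.
In the same way $\sup(\bv)\le\sup(\bv_0)$.

Now let $\bb\in B_L$. Let $\bu\inv\bv$ be the element of
$B_{I\cap L}\bb B_{J\cap L}$ which is distinguished in $B_L$. The implication
of Definition~\ref{distinguished} for $(I,J)$ holds for $s\in L$ by this
choice, and for $s\notin L$ by Lemma~\ref{outside} with $\be=\bs$. So
$\bd=\bu\inv\bv\in B_L$.

(4) Take $r=\ell$ in Proposition~\ref{two sides}, and let
$\bm=\Delta_I^k\wedge\bb\Delta_J^k$, where $k=O(\ell)$. We obtain $\bu$ from
$\bm\inv\Delta_I^k$ by removing its greatest right-divisor in $B_I^+$, which
is its right-gcd with $\Delta_I^{k+r}$. We obtain $\bv$ similarly from
$\bm\inv\bb\Delta_J^k$. Then $\bi=(\bm\bu)\inv\in B_I$ and
$\bj=\bb\inv\bm\bv\in B_J$ satisfy $\bi\bb\bj=\bd$. We have used a bounded
number of gcd's, of elements with $O(\ell)$ simple factors. The reduced
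fractions for $\bi$ and $\bj$ give the required words, on $\bI^{\pm1}$ and
$\bJ^{\pm1}$ respectively.

(5) A finite automaton reading the normal form $(\bu_1,\ldots,\bu_n)$ of $\bu$
can keep track of the following data: the greatest simple right-divisor of
$\bu_1\cdots\bu_i$; for each atom $\bs$, the simple element
$(\bu_1\cdots\bu_i)\un\bs$; and $\bs^{\bu_1\cdots\bu_i}$, as long as it is an
atom. If $\bs^\bu$ is an atom, then so are all these conjugates, by
\cite[Lemma~5.1(1)]{DGM}. Hence we get a regular language of normal forms if
we require that no atom of $\bI$ right-divides $\bu$, and prescribe the two
sets $\{\bs\mid\bu\un\bs\in B_I^+\}$ and $\{\bs\mid\bs^\bu\in\bI\}$. The same
holds for $\bv$. By (1) and (3), the series is a finite sum of products of two
growth series of regular languages.
\end{proof}

\begin{remark}
In type $A_2$, take $S=\{s,t\}$ and $I=J=\{s\}$. The relations
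$\bt^2\bs^2\bt\cdot\bs=\bs\cdot\bt\bs^3\bt$ and
$\bt\bs^3\bt\cdot\bs=\bs\cdot\bt\bs^2\bt^2$ give three positive elements in
one double coset. They have the same number of simple factors, and none is
divisible by $\bs$ on either side. So these properties do not suffice to
select a representative. The distinguished element is $\bt\bs^2\bt^2$.
\end{remark}

\section{The support of a double coset}\label{s:support}

From now on $W$ may be infinite. We recall the properties of the retraction
$\bpi_L:B\to B_L$ of \cite{CP,BP} that we need; see
\cite[Definition~2.2, Corollary~2.9, Proposition~3.6 and Lemma~3.9]{DGM}.
\begin{itemize}
\item[(R1)] It is the identity on $B_L$ and is induced by a map on words.
Appending a letter to a word appends at most one letter to its image. Words on
$\bI^{\pm1}$ are sent to words on $(\bI\cap\bL)^{\pm1}$. The image of a word
is found in polynomial time, by computing in the reflection representation.
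\item[(R2)] If $\pr(\bb)\in W_L$, then $\pr(\bpi_L(\bb))=\pr(\bb)$ and
$\bpi_L(\bb\bb')=\bpi_L(\bb)\bpi_L(\bb')$ for all $\bb'$.
\item[(R3)] Let $w=\pr(\bb)$ be the shortest element of $W_LwW_M$, and let
$M_1=L^w\cap M$. For $\bc\in B_M$ we have
$\bpi_L(\bb\bc)=\bpi_L(\bb)\varphi_w(\bpi_{M_1}(\bc))$, where $\varphi_w$ is
induced by the map $s\mapsto\lexp ws$ from $M_1$ to $L$.
\end{itemize}
The right retraction $\bpi^r_L$ has the mirror properties. We also use
\cite[Theorem~1.1]{OAI}: when $S$ is finite, the intersection of two parabolic
subgroups of $B$ is parabolic.

\begin{proof}[Proof of Proposition~\ref{intro2}]
No connected component of $M$ is contained in $I$. Otherwise we could cancel
the corresponding factor of $\bd$ and obtain a smaller support.

(1) Let $\bb'\in D\cap B_L$, say $\bi\bd=\bb'\bj$ with $\bi\in B_I$ and
$\bj\in B_J$. Write $\pr(\bi)=awa'$ with $a\in W_{I\cap L}$,
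$a'\in W_{I\cap M}$, and $w\in W_I$ as short as possible. Then $w$ is the
shortest element of $W_LwW_M$. Write $\bi=\ba\bi_1\ba'$, so that
$\pr(\bi_1)=w$. Applying $\bpi_L$ to $\bi_1\ba'\bd=\ba\inv\bb'\bj$ gives
$$\bpi_L(\bi_1)\,\bd'=\ba\inv\bb'\bpi_L(\bj),\qquad\text{where }
\bd'=\varphi_w(\bpi_{M_1}(\ba'\bd)).$$
So $\bd'\in B_{I\cap L}\bb'B_{J\cap L}\subseteq D$. Its support has at most
$|M_1|$ elements, hence $M_1=M$, that is $\lexp wM\subseteq L$.

Let $A=\supp(\bw)\subseteq I$, and let $t\in M\setminus A$. We have
$\bw\bt=\bt'\bw$ for an atom $\bt'$. Comparing supports gives $\bt'=\bt$, and
by \eqref{once} the element $t$ commutes with $A$. So $M\cap A$ is a union of
components of $M$ contained in $I$, and it is therefore empty. We conclude
that $w\in W_{M^\perp}$. Hence $M\subseteq L$ and $\bd'=\ba'\bd$, which shows
that $\bb'\in B_{I\cap L}\bd B_{J\cap L}$. The converse inclusion is clear.

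(2) Let $Q=B_I\cap\lexp\bd B_J$ and $M'=M\cup M^\perp$. Since
$B_{M'}=B_M\times B_{M^\perp}$, the right-hand side of (2) is
$Q'=Q\cap B_{M'}$. Let $\bi\in Q$, say $\bi\bd=\bd\bj$ with $\bj\in B_J$. The
proof of (1), with $L=M$ and $\bb'=\bd$, shows that $\pr(\bi)\in W_{M'}$. By
(R2) we get $\bpi_{M'}(\bi)\bd=\bd\,\bpi_{M'}(\bj)$. So $\bpi_{M'}(\bi)$ is an
element of $Q'$ with the same image in $W$ as $\bi$.

Thus $\pr(Q')=\pr(Q)$. Both subgroups are parabolic by \cite{OAI}, and $Q'$ is
a parabolic subgroup of $Q$ by \cite{BP}. A proper parabolic subgroup has a
proper image in the Coxeter group, so $Q'=Q$.
\end{proof}

\begin{corollary}\label{lift}
Let $\bd\in B_L$ have least support in $B_{I\cap L}\bd B_{J\cap L}$. Then it
has least support in $B_I\bd B_J$. If it satisfies $(*)$ for
$(I\cap L,J\cap L)$, then it satisfies $(*)$ for $(I,J)$.
\end{corollary}
\begin{proof}
The first assertion follows from Proposition~\ref{intro2}(1). Let
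$M=\supp(\bd)$. Intersecting $(*)$ with $B_M$ shows that the first factor in
Proposition~\ref{intro2}(2) is generated by atoms of $\bI\cap\lexp\bd\bJ$. So
is the second factor.
\end{proof}

\section{Artin groups of type FC}\label{s:FC}

\begin{definition}
We call $B$ tractable if its word problem is solvable in polynomial time, and
if there are a constant $C$ and a polynomial-time algorithm with the following
behaviour. Given $I$, $J$ and a word of length $\ell$ for $\bb$, it returns
words on $\bI^{\pm1}$ and $\bJ^{\pm1}$, representing elements $\bi$ and $\bj$,
such that:
\begin{enumerate}
\item the element $\bd=\bi\bb\bj$ depends only on $I$, $J$ and $B_I\bb B_J$,
and satisfies $(*)$;
\item the two words have length at most $C\ell$, and involve only generators
which occur in the word for $\bb$.
\end{enumerate}
\end{definition}

These conditions imply that $\bd$ has least support in its double coset. A
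group of spherical type is tractable: it suffices to run the algorithm of
Proposition~\ref{intro1}(4) in the subgroup generated by the letters of the
input, as the proof of Proposition~\ref{intro1}(3) allows.

The next proof follows the usual approach to type FC through amalgams, as in
\cite{Alt} for the word problem and in \cite{MPV} for intersections. The
retraction is what keeps the words short.

\begin{proposition}\label{amalgam}
Assume that $m_{s,t}=\infty$. Let $S_1=S\setminus\{s\}$ and
$S_2=S\setminus\{t\}$. If $B_{S_1}$ and $B_{S_2}$ are tractable, then so is
$B$.
\end{proposition}
\begin{proof}
Let $S_0=S_1\cap S_2$, and write $B_i$ for $B_{S_i}$. Then
$B=B_1*_{B_0}B_2$. It acts on the tree whose vertices are the cosets of $B_1$
and $B_2$ and whose edges are the cosets of $B_0$. Membership of $\bg$ in a
subgroup $B_L$ is the equality $\bg=\bpi_L(\bg)$, so it reduces to the word
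problem.

Cut the input word into syllables in $B_1$ and $B_2$. As long as there are two
or more, replace any syllable which lies in $B_0$ by its retraction, and merge
it with its neighbours. The total length does not increase. We end with
$\bb=\bg_1\cdots\bg_n$, where either $n=1$, or the $\bg_k$ lie alternately in
$B_1\setminus B_0$ and $B_2\setminus B_0$. This solves the word problem in
polynomial time.

Let $X=B_I$, $Y=\bb B_J$ and $D=B_I\bb B_J$. The vertices and edges which meet
$X$ form a subtree, and the same holds for $Y$. By (R1) and (R2), an edge
$\bg B_0$ meets $X$ if and only if it contains $\bpi_I(\bg)$. There is a
similar test for $Y$.

Assume that $n\ge2$. The $E_k=\bg_1\cdots\bg_kB_0$, for $0\le k\le n$, are the
edges of a geodesic. Let $V_k$ be the vertex between $E_{k-1}$ and $E_k$. Let
$p<n$ be maximal such that $E_p$ meets $X$, and let $q>p$ be minimal such that
$E_q$ meets $Y$. The retractions give elements $\bx\in X\cap E_p$ and
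$\by\in Y\cap E_q$. We replace $\bb$ by
$\bx\inv\by\in B_0\bg_{p+1}\cdots\bg_qB_0$, which is again given by a word of
linear length. After renumbering we are in one of two cases.

\emph{Case 1: $\bb\in B_1\cup B_2$.}
If $D$ meets $B_1$, let $\bd$ be the representative of $D\cap B_1$ provided by
$B_1$. Otherwise let $\bd$ be that of $D\cap B_2$ provided by $B_2$. This is
well defined by Proposition~\ref{intro2}(1), and $(*)$ holds by
Corollary~\ref{lift}. When $\bb\in B_2$, we first run the algorithm of $B_2$.
Its result has least support in $D$, so it lies in $B_1$ if $D$ meets $B_1$.
In that event we go on with the algorithm of $B_1$.

\emph{Case 2: the two subtrees are disjoint, and $V_1,\ldots,V_n$ is the
shortest path between them.}
Let $Z_0=X\cap V_1$, and redefine $E_n$ as $Y\cap V_n$. Say that $Z_0$ is a
coset of $B_{K_0}$ and that $E_k$ is a coset of $B_{L_k}$. The cosets
$Z_0,E_1,\ldots,E_n$ depend only on $(X,Y)$, equivariantly. Their common
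stabiliser is therefore $Q=\Stab X\cap\Stab Y$.

We construct by induction cosets $Z_k\subseteq E_k$ of subgroups $B_{K_k}$.
Both $Z_{k-1}$ and $E_k$ lie in $V_k$, so $Z_{k-1}\inv E_k$ is a double coset
in $B_1$ or in $B_2$. We choose an element $\bd_k$ of it which satisfies $(*)$
for $(K_{k-1},L_k)$, as follows.
\begin{itemize}
\item[(a)] Suppose that $\Stab Z_{k-1}\subseteq\Stab E_k$. Then the double
coset is a single coset of $B_{L_k}$. Let $\bd_k$ be its unique element with
$\bpi^r_{L_k}(\bd_k)=1$. For $\bs'\in\bK_{k-1}$ we have
$\bs'\bd_k=\bd_k\bq$ with $\bq\in B_{L_k}$, and
$\bq=\bpi^r_{L_k}(\bs'\bd_k)$ has length at most $1$ by (R1). As
$\lZ(\bq)=1$, it is an atom. So $(*)$ holds.
\item[(b)] Otherwise, let $\bd_k$ be the representative provided by $B_1$ or
$B_2$.
\end{itemize}
Put $\bK_k=\bL_k\cap\bK_{k-1}^{\bd_k}$ and $Z_k=Z_{k-1}\bd_k\cap E_k$. By
$(*)$ this is a coset of $B_{K_k}$, with stabiliser
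$\Stab Z_{k-1}\cap\Stab E_k$. In case (b) we have $|K_k|<|K_{k-1}|$, so this
case occurs at most $|S|$ times.

The product $\bd=\bd_1\cdots\bd_n$ depends only on $D$. If
$\bz\in Z_n\subseteq Y$, then $\bz\bd\inv\in Z_0\subseteq X$, so $\bd\in D$.
Since $Q=\lexp\bz B_{K_n}$, the group $B_I\cap\lexp\bd B_J$ is generated by
$\lexp\bd\bK_n\subseteq\bI\cap\lexp\bd\bJ$. This is $(*)$.

It remains to bound the lengths. We compute words for elements
$\bi_k\in B_I$ and $\bh_k\in B_{L_k}$ such that
$$\bi_k\bg_1\cdots\bg_k=\bd_1\cdots\bd_k\bh_k
\qquad\text{and}\qquad\bg_1\cdots\bg_k\bh_k\inv\in Z_k,$$
starting with $\bi_0=\bh_0=1$. At step $k$, the element $\bg=\bh_{k-1}\bg_k$
lies in $Z_{k-1}\inv E_k$. Membership tests for the elements of
$\bK_{k-1}^\bg$ tell us which case occurs.

In case (a), take $\bh_k=\bpi^r_{L_k}(\bg)$ and $\bi_k=\bi_{k-1}$. The word
for $\bh_k$ is no longer than the word for $\bg$. In case (b), the algorithm
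of $B_1$ or $B_2$ gives $\bd_k=\bi'\bg\bj'$, where the words for $\bi'$ and
$\bj'$ are longer than that for $\bg$ by at most a constant factor. Take
$\bh_k=\bj'{}\inv$ and $\bi_k=(\lexp{\bd_1\cdots\bd_{k-1}}{\bi'})\,\bi_{k-1}$.
This conjugation is performed letter by letter, using the injections
$\bK_{k-1}\to\cdots\to\bK_0$, which are found with the word problem.

Since (b) occurs at most $|S|$ times, all these words have linear length, and
the time is polynomial. No step introduces a generator absent from the input.
Finally $\bh_n\in B_J$ and $\bd=\bi_n\bb\bh_n\inv$.
\end{proof}

\begin{corollary}\label{FC}
An Artin group is tractable as soon as its standard parabolic subgroups
without infinite labels are. In particular, Artin groups of type FC are
tractable.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{amalgam} and induction on $|S|$.
\end{proof}

Proposition~\ref{intro3} follows. Indeed, two double cosets are equal if and
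only if their representatives are, and $(*)$ gives
$B_I\cap\lexp\bb B_J=\langle\bI\cap\lexp\bd\bJ\rangle^{\bi}$. By
Proposition~\ref{intro2}(1) we also get a polynomial-time solution of the
double coset problem in an arbitrary Artin group, for pairs of words which lie
in a common standard parabolic subgroup of type FC.

\end{document}
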